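\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bI{\mathbb{I}}
\newcommand\bD{\mathbf{D}}
\newcommand\bh{\mathbf{h}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cV{\mathcal{V}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fd{\mathfrak{d}}
\newcommand\fm{\mathfrak{m}}
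\newcommand\fp{\mathfrak{p}}
\newcommand\fr{\mathfrak{r}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Degenerate integro-differential equations]{A short proof of
$L_p$-solvability of degenerate stochastic integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic integro-differential equation, degenerate equation,
Bessel potential spaces}
\subjclass[2020]{Primary 60H15, 60H20; Secondary 45K05, 35B65}

\begin{abstract}
We give a short proof of the theorem of Gy\"ongy and Wu on the solvability of
degenerate stochastic integro-differential equations in the Bessel potential
spaces $H^m_p$. One isometric change of variables controls the jump terms for
all $p\geq2$. For $m\leq2$ we obtain the theorem as originally stated. For $m>2$
an example shows that the original statement is false, and we prove it with one
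more derivative of the coefficient of the jump noise.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{eq}
\begin{split}
du_t={}&(\cA_tu_t+f_t)\,dt+(\cM^r_tu_t+g^r_t)\,dw^r_t\\
&+\int_Z\big(I^{\eta_{t,z}}u_{t-}+h_t(z)\big)\,\tilde\pi(dz,dt),
\qquad u_0=\psi,
\end{split}
\end{equation}
on $[0,T]\times\bR^d$. The underlying space $(\Omega,\cF,P,(\cF_t))$ satisfies the
usual conditions, $w^1,w^2,\dots$ are independent $\cF_t$-Wiener processes, and
$\tilde\pi=\pi-\mu(dz)\,dt$ is a compensated $\cF_t$-Poisson measure on a
countably generated space $(Z,\cZ)$. For a vector field $\zeta$ on $\bR^d$ we put
$$
T^\zeta v(x)=v(x+\zeta(x)),\qquad I^\zeta v=T^\zeta v-v,\qquad
J^\zeta v=I^\zeta v-\zeta^iD_iv,
$$
with summation over repeated indices. The operators in \eqref{eq} are
$$
\cA v=\cL v+\int_ZJ^{\xi}v\,\nu(dz)+\int_ZJ^{\eta}v\,\mu(dz),
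$$
$$
\cL=a^{ij}D_{ij}+b^iD_i+c,\qquad \cM^r=\sigma^{ir}D_i+\beta^r .
$$
The measures $\mu$ and $\nu$ are $\sigma$-finite. All coefficients depend on
$(\omega,t,x)$, and the vector fields $\xi,\eta$ also depend on $z$. No
non-degeneracy is assumed.

Theorem 2.1 of Gy\"ongy and Wu \cite{GW} asserts that \eqref{eq} is uniquely
solvable in $H^m_p$ for real $m\geq1$ and $p\geq2$, with a supremum estimate in
time. We give a simpler proof, and we correct one hypothesis. For $m\leq2$ our
Theorem \ref{main} contains their statement in full. For $m>2$ their statement is
false (Theorem \ref{example}), because $\eta$ needs $\lceil m\rceil+1$ derivatives
rather than $\lceil m\rceil$. With this change we prove all of its conclusions.
Without it, we prove the estimate for exactly those orders of smoothness for
which it is true; see Remark \ref{compare}.

The proof in \cite{GW} first obtains the a priori estimate for $p=2^k$. It reaches
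other exponents by interpolation in $p$, which requires an interpolation theorem
for intersections of Lebesgue spaces. It also relies on estimates from \cite{DGW}
and \cite{GGK}, and on the It\^o formulas in $L_p$ from \cite{GW2}. None of these
is needed here.

Our starting point is that a jump replaces the vector $V$ of derivatives of $u$ by
$\Lambda\,V\circ\tau$ plus a free term, where $\tau(x)=x+\eta(x)$ and $\Lambda$ is
a matrix. Composition with $\tau^{-1}$, normalised by the Jacobian, is an isometry
of $L_p$, and it turns $\Lambda\,V\circ\tau$ into $V+CV$ with a matrix
$C=O(\bar\eta)$, where $\bar\eta$ is the size of $\eta$. As far as the norm is
concerned, the jump is therefore a multiplication operator. Taylor's formula for
$|\cdot|^p$ then bounds the drift and the martingale part together, for every
$p\geq2$. By convexity the same computation covers $\xi$. We construct the solution
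as a limit of convex combinations of smooth solutions. The limit is uniform in
time, so the supremum estimate passes to it directly. Interpolation enters only
for fractional orders of smoothness.

Several ingredients come from earlier work. The $L_p$-theory without jumps is due
to Krylov and Rozovskii \cite{KR} and to Gerencs\'er, Gy\"ongy and Krylov
\cite{GGK}. Our treatment of $(\cL,\cM)$ is a scalar version of their computation,
and it uses an inequality of Oleinik \cite{OR}. Degenerate equations with jumps were
solved for $p=2$ by Dareiotis \cite{Da} and by Leahy and Mikulevi\v cius \cite{LM}.
Changes of variables in the jump terms already occur in \cite{Da,GW}, and the
correct number $m+1$ of derivatives of the jump coefficient is assumed in
\cite{Da}. Vanishing viscosity is used in all these papers, and convex combinations
with Fatou's lemma appear in \cite{Da}. Convexity is applied to the $\xi$-term in
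\cite[Proposition 5.2(ii)]{GW}, and interpolation of the solution operator is used
in \cite{DGW,GW}. Mollifying before applying It\^o's formula follows \cite{Kr}. The
passage to low moments is Lenglart's argument \cite{Le}, used for SPDEs in
\cite{GK}. Linearising a supremum by a measurable choice of its argument is a
classical device.

We end with notation. For a list $\gamma=\gamma_1\dots\gamma_k$ of indices from
$\{1,\dots,d\}$ we write $|\gamma|=k$ and
$v_\gamma=D_\gamma v=D_{\gamma_1}\cdots D_{\gamma_k}v$. The Sobolev and Bessel
potential spaces of $B$-valued functions on $\bR^d$ are $W^k_p(B)$ and $H^s_p(B)$,
and $B$ is omitted when it is finite dimensional. With $p'=p/(p-1)$, the space
$W^{-1}_p$ is the dual of $W^1_{p'}$. Both the integral of a scalar product over
$\bR^d$ and this duality are denoted by $(\cdot,\cdot)$. We put $\cL_r=L_r(Z,\mu)$
and $\cL_{p,2}=\cL_p\cap\cL_2$. The predictable $\sigma$-algebra is $\cP$ and the
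identity matrix is $\bI$. We write $v^{(\eps)}$ for the convolution in $x$ with
$\eps^{-d}\phi(x/\eps)$, where $\phi\in C_0^\infty$ is a fixed probability density.

\section{Formulation of the results}

Fix $m\geq0$, $p\in[2,\infty)$, $K\geq1$, and measurable functions
$\bar\xi,\bar\eta:Z\to[0,K]$ with
$$
K_\xi^2:=\int_Z\bar\xi^2\,d\nu<\infty,\qquad
K_\eta^2:=\int_Z\bar\eta^2\,d\mu<\infty .
$$
All coefficients are measurable with respect to the product of $\cP$, the Borel
$\sigma$-algebra of $\bR^d$ and $\cZ$. Their derivatives are taken in $x$.

\begin{assumption}\label{aL}
The functions $a^{ij}=a^{ji}$, $b^i$ and $c$ are bounded by $K$, together with their
derivatives up to order $\lceil m\rceil\vee2$, $\lceil m\rceil\vee1$ and
$\lceil m\rceil$, respectively. The same holds for the $l_2$-valued functions
$\sigma^i$ and $\beta$ up to order $\lceil m\rceil+1$. The matrix
$\alpha^{ij}=2a^{ij}-\sigma^{ir}\sigma^{jr}$ is nonnegative definite for almost all
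$(\omega,t,x)$.
\end{assumption}

Since $\alpha$ is continuous in $x$, we may alter the coefficients on a null set of
$(\omega,t)$ and assume that $\alpha\geq0$ everywhere.

\begin{assumption}\label{axi}
The derivatives $D^k\xi$, $0\leq k\leq\lceil m\rceil\vee2$, are continuous in $x$ and
satisfy $|D^k\xi|\leq\bar\xi(z)$. Moreover, $|\det(\bI+\theta D\xi)|\geq K^{-1}$ for
$\theta\in[0,1]$.
\end{assumption}

\begin{assumption}\label{aeta}
The derivatives $D^k\eta$, $0\leq k\leq(\lceil m\rceil+1)\vee2$, are continuous in $x$
and satisfy $|D^k\eta|\leq\bar\eta(z)$. Moreover,
$|\det(\bI+\theta D\eta)|\geq K^{-1}$ for $\theta\in[0,1]$.
\end{assumption}

Let $\iota=1$ if $p=2$ and $\iota=2$ if $p>2$, and set
$$
\kappa_s=|f|^p_{H^s_p}+|g|^p_{H^{s+1}_p(l_2)}+|h|^p_{H^{s+\iota}_p(\cL_{p,2})},
\qquad \cK^p_{p,s}(t)=\int_0^t\kappa_s(r)\,dr .
$$

\begin{assumption}\label{adata}
The variable $\psi$ is $\cF_0$-measurable with values in $H^m_p$. The processes
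$f,g,h$ are predictable with values in $H^m_p$, $H^{m+1}_p(l_2)$ and
$H^{m+\iota}_p(\cL_{p,2})$, and $\cK_{p,m}(T)<\infty$ almost surely.
\end{assumption}

By Lemma \ref{lIJ} below, $\cA_t$ extends by continuity to a bounded operator
$W^1_p\to W^{-1}_p$. This extension is the weak form written out in \cite{GW}.

\begin{definition}
A \emph{generalised solution} of \eqref{eq} is an adapted cadlag $L_p$-valued
process $u$, almost surely in $L_p([0,T],W^1_p)$, such that for every
$\varphi\in C_0^\infty$, almost surely for all $t\leq T$,
\begin{align*}
(u_t,\varphi)={}&(\psi,\varphi)+\int_0^t(\cA_su_s+f_s,\varphi)\,ds
+\int_0^t(\cM^r_su_s+g^r_s,\varphi)\,dw^r_s\\
&+\int_0^t\!\!\int_Z(I^\eta u_{s-}+h_s,\varphi)\,\tilde\pi(dz,ds).
\end{align*}
\end{definition}

\begin{theorem}\label{main}
Under Assumptions \ref{aL}--\ref{adata}, problem \eqref{eq} has at most one
generalised solution. If $m\geq1$, a generalised solution $u$ exists. It is weakly
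cadlag in $H^m_p$ and strongly cadlag in $H^s_p$ for $s\in[0,m)$. For all
$s\in[0,m]$ and $q\in(0,p]$,
\begin{equation}\label{est}
E\sup_{t\leq T}|u_t|^q_{H^s_p}\leq N\big(E|\psi|^q_{H^s_p}+E\cK^q_{p,s}(T)\big),
\end{equation}
where $N=N(d,m,p,q,T,K,K_\xi,K_\eta)$.
\end{theorem}

\begin{theorem}\label{example}
Let $n\geq3$ be an integer and $d=T=1$. There are $Z$, $\mu$, $\bar\eta$ and $\eta$,
satisfying the conditions of Assumption \ref{aeta} for $0\leq k\leq n$, with the
following property. If all other coefficients and all free terms vanish, and
$\psi\in C_0^\infty$ is not zero, then the generalised solution of \eqref{eq}
satisfies
$$
\sup_{t\leq1}|u_t|_{H^s_p}=\infty\quad\text{almost surely, for every }s>n-1 .
$$
\end{theorem}

\begin{remark}\label{compare}
We refer to the July 2019 arXiv version of \cite{GW}, and read $W^s_p$ in its main
theorem as $H^s_p$, as its proof does. Its hypotheses are ours, except that both
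$\xi$ and $\eta$ are required to have $\lceil m\rceil\vee3$ derivatives.
\begin{enumerate}[(a)]
\item For $m\leq2$ those hypotheses imply ours, so the theorem of \cite{GW} follows
as stated. Its uniqueness assertion follows for every $m$.
\item For $m>2$ they imply ours with $\lceil m\rceil-1$ in place of $m$. This gives
existence, and \eqref{est} for $s\leq\lceil m\rceil-1$.
\item Theorem \ref{example} with $n=\lceil m\rceil$ shows that (b) cannot be improved.
Under the hypotheses of \cite{GW}, estimate \eqref{est} fails for every
$s\in(\lceil m\rceil-1,m]$. The solution is not weakly cadlag in $H^m_p$ either,
since weakly cadlag paths are bounded.
\end{enumerate}
The missing derivative is used in the proof of \cite[Proposition 5.3]{GW}. There
Lemma 3.7(i) of that paper, which requires a coefficient with bounded gradient, is
applied to derivatives of $\eta$ of the highest order.
\end{remark}

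From now on, unless stated otherwise, $N$ denotes constants depending only on
$d,m,p,T,K,K_\xi,K_\eta$, and $O(A)$ denotes a quantity bounded in magnitude by $NA$.

\section{Preliminaries}

Call a $C^2$ vector field $\zeta$ \emph{admissible of size} $\delta\leq K$ if
$|D^l\zeta|\leq\delta$ for $l=0,1,2$ and $|\det(\bI+\theta D\zeta)|\geq K^{-1}$ for
$\theta\in[0,1]$. Then each $\theta\zeta$ is admissible too. The map
$\tau(x)=x+\zeta(x)$ is a proper local diffeomorphism, so by Hadamard's theorem
\cite{Go} it is a diffeomorphism of $\bR^d$. Its Jacobian $\fd=\det(\bI+D\zeta)$ is
positive by continuity in $\theta$, and
$$
K^{-1}\leq\fd\leq N,\qquad \fd=1+\Div\zeta+O(\delta^2).
$$
In particular, composition with $\tau$ or $\tau^{-1}$ is bounded on $L_p$.

\begin{lemma}\label{lIJ}
Let $1<p<\infty$ and let $\zeta$ be admissible of size $\delta$.
\begin{enumerate}[(i)]
\item If $k\geq-1$ and $|D^l\zeta|\leq\delta$ for $0\leq l\leq k$, then, with $N$
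depending also on $k$,
$$
|I^\zeta v|_{W^k_p}\leq N\delta|v|_{W^{k+1}_p},\qquad
|J^\zeta v|_{W^k_p}\leq N\delta^2|v|_{W^{k+2}_p}.
$$
\item Suppose that $\zeta_\theta=\zeta+\theta(\zeta'-\zeta)$ is admissible of size
$\delta$ for $\theta\in[0,1]$, and that
$|\zeta'-\zeta|+|D\zeta'-D\zeta|=O(\eps\delta)$. Then
$$
|(I^{\zeta'}-I^\zeta)v|_{L_p}\leq N\eps\delta|v|_{W^1_p},\qquad
|(J^{\zeta'}-J^\zeta)v|_{W^{-1}_p}\leq N\eps\delta^2|v|_{W^1_p}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $v\in C_0^\infty$. Differentiation in $\theta$ gives
\begin{equation}\label{taylor}
\begin{split}
(I^{\zeta'}-I^\zeta)v&=\int_0^1(\zeta'-\zeta)^i\,T^{\zeta_\theta}v_i\,d\theta,\\
(J^{\zeta'}-J^\zeta)v&=\int_0^1(\zeta'-\zeta)^i\,I^{\zeta_\theta}v_i\,d\theta .
\end{split}
\end{equation}
For $k\geq0$ the operators $T^{\theta\zeta}$ are bounded on $W^k_p$ by the chain
rule. So \eqref{taylor} for the pair $(0,\zeta)$ gives (i). For $k=-1$ a change of
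variables yields
$$
(I^\zeta v,\varphi)=-\big(T^\zeta v,\,I^\zeta\varphi+(\fd-1)T^\zeta\varphi\big)
=O\big(\delta|v|_{L_p}|\varphi|_{W^1_{p'}}\big).
$$
The remaining estimates follow from this and \eqref{taylor}, since multiplication
by a bounded Lipschitz function is bounded on $W^{-1}_p$.
\end{proof}

Return to $p\geq2$. For functions $F(x,z)$ we shall use
\begin{equation}\label{mink}
\begin{split}
|F|^2_{L_p(\cL_2)}&\leq\int_Z|F(z)|^2_{L_p}\,\mu(dz),\\
\int_Z\bar\eta^2|F(z)|^r_{L_p}\,\mu(dz)&\leq N|F|^r_{L_p(\cL_p)},\qquad r=1,2 .
\end{split}
\end{equation}
The first inequality is Minkowski's. The second is H\"older's inequality for the
finite measure $\bar\eta^2\mu\leq K^2\mu$. Together with Lemma \ref{lIJ}, the first
one shows that
\begin{equation}\label{bounded}
(\cA,\cM,I^\eta):W^1_p\to W^{-1}_p\times L_p(l_2)\times L_p(\cL_{p,2})
\quad\text{has norm at most }N.
\end{equation}

For $y$ in a Euclidean space put $\Phi(y)=|y|^p$ and
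$\Psi(y,y')=\Phi(y+y')-\Phi(y)-\Phi'(y)y'$. Then
\begin{equation}\label{Phi}
\begin{gathered}
p|y|^{p-2}|y'|^2\leq\Phi''(y)[y',y']\leq N|y|^{p-2}|y'|^2,\\
0\leq\Psi(y,y')\leq N\big(|y|^{p-2}|y'|^2+|y'|^p\big).
\end{gathered}
\end{equation}
The next lemma is the key to the jump terms. It concerns the isometry of $L_p$
given by
$$
SF=(\fd^{-1/p}F)\circ\tau^{-1}.
$$

\begin{lemma}\label{lS}
Let $\zeta$ be admissible of size $\delta$.
\begin{enumerate}[(i)]
\item Let $\lambda,\Lambda$ be matrix functions with $|\lambda|+|D\lambda|=O(\delta)$
and $\Lambda=\bI+\lambda+O(\delta^2)$. Put
$C=(\fd^{-1/p}\Lambda)\circ\tau^{-1}-\bI$. Then $C=O(\delta)$, and for vector
functions $V\in W^1_p$ and $F\in L_p$,
\begin{gather}
|\Lambda T^\zeta V+F|_{L_p}=|V+CV+SF|_{L_p},\label{iso}\\
\big(\Phi'(V),\,CV-\zeta^iV_i-\lambda V\big)=O\big(\delta^2|V|^p_{L_p}\big).
\label{cancel}
\end{gather}
\item For $F\in W^2_p$ we have $|SF-F|_{L_p}\leq N\delta|F|_{W^1_p}$. Moreover,
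$$
|SF-F|\leq N\delta(|F|+|DF|)+R\quad\text{with}\quad
|R|_{L_p}\leq N\delta^2|F|_{W^2_p}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $S(\Lambda T^\zeta V)=V+CV$, we have \eqref{iso}. Next,
$\fd^{-1/p}\Lambda=\bI+C_0+O(\delta^2)$ with $C_0=\lambda-p^{-1}(\Div\zeta)\bI$. The
Lipschitz constant of $C_0$ is $O(\delta)$ and $|\tau^{-1}(x)-x|\leq\delta$, so
$C=C_0+O(\delta^2)$. As $\Phi'(V)V_i=D_i\Phi(V)$ and $\Phi'(V)V=p\Phi(V)$,
integration by parts gives
$$
(\Phi'(V),\zeta^iV_i+\lambda V)=(\Phi'(V),C_0V).
$$
This proves \eqref{cancel}.

(ii) From $T^\zeta(SF-F)=(\fd^{-1/p}-1)T^\zeta F-\fd^{-1/p}I^\zeta F$ we get
$$
|SF-F|\leq N\delta|F|+N|I^\zeta F|\circ\tau^{-1}.
$$
Lemma \ref{lIJ} now gives the first estimate. For the second, insert the identity
$I^\zeta F=\zeta^iT^\zeta F_i+(J^\zeta F-\zeta^iI^\zeta F_i)$ and apply
Lemma \ref{lIJ} to the bracket.
\end{proof}

\begin{lemma}[Oleinik]\label{lO}
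Let $\alpha\geq0$ be a symmetric matrix function on $\bR^d$ with $D^2\alpha=O(1)$.
Then $|\alpha^{ij}_kA^{ij}|^2\leq N\alpha^{ij}A^{il}A^{jl}$ for each $k$ and each
symmetric matrix $A$.
\end{lemma}

\begin{proof}
A function $\varphi\geq0$ with $D^2\varphi=O(1)$ satisfies
$|D\varphi|^2\leq N\varphi$, by Taylor's formula. Let $e_l$ be orthonormal
eigenvectors of $A$ with eigenvalues $A_l$, and let
$\varphi^l=e_l\cdot\alpha e_l$. Then
$|\alpha^{ij}_kA^{ij}|^2=|\sum_lA_lD_k\varphi^l|^2\leq N\sum_lA_l^2\varphi^l
=N\alpha^{ij}A^{il}A^{jl}$.
\end{proof}

We quote two classical results. The first is the linear case of the variational
existence theorem \cite[Theorems 2.9 and 2.10]{Gy}.

\begin{theorem}\label{tvar}
Let $\cV\subset\cH\subset\cV^*$ be a Gelfand triple of separable Hilbert spaces.
Let $(A_t,B_t,C_t):\cV\to\cV^*\times l_2(\cH)\times L_2(Z,\mu;\cH)$ be uniformly
bounded, strongly predictable linear operators such that, for some $\eps,L>0$,
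$$
2\langle A_tv,v\rangle+|B_tv|^2+|C_tv|^2\leq-\eps|v|_\cV^2+L|v|^2_\cH,
\qquad v\in\cV.
$$
Let $\psi\in L_2(\Omega,\cF_0;\cH)$, and let $(f,g,h)$ be a square integrable
predictable process in the above product space. Then
$$
du=(Au+f)\,dt+(B^ru+g^r)\,dw^r+\int_Z(Cu_-+h)\,\tilde\pi(dz,dt),\qquad u_0=\psi,
$$
has an adapted solution which is cadlag in $\cH$ and belongs to
$L_2(\Omega\times[0,T];\cV)$.
\end{theorem}

The second collects Theorems 5.6.11, 5.6.9 and 2.2.6 of \cite{HNVW}. Here
$[\cdot,\cdot]_\theta$ denotes complex interpolation, and real spaces are
complexified.

\begin{theorem}\label{tint}
Let $B$ be a UMD space. Then $H^k_p(B)=W^k_p(B)$ for integers $k\geq0$, and
$$
[H^{s}_p(B),H^{s+k}_p(B)]_\theta=H^{s+\theta k}_p(B),\qquad s\in\bR,\ \theta\in(0,1),
$$
with equivalent norms. For any interpolation couple $B_0,B_1$ and any finite
measure space $\mathfrak M$,
$[L_p(\mathfrak M;B_0),L_p(\mathfrak M;B_1)]_\theta
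=L_p(\mathfrak M;[B_0,B_1]_\theta)$.
\end{theorem}

The constants of equivalence come from Mikhlin's multiplier theorem, applied in the
second assertion to the imaginary powers of $1-\Delta$. They depend only on $d,p,k$
and the UMD constant of $B$. We take $B=\bR$, $l_2$ or $\cL_{p,2}$. The last is a
closed subspace of $\cL_p\oplus\cL_2$, so its UMD constant depends only on $p$.

\section{$L_p$ estimates}

Fix $(\omega,t)$ and an integer $n\in[0,\lceil m\rceil]$, and let
$\bD v=(v_\gamma)_{|\gamma|\leq n}$. The drift in It\^o's formula for the $p$-th
power of the $L_p$-norm is
\begin{align*}
\cQ(V,F,G,Y)={}&(F,\Phi'(V))+\frac12\int_{\bR^d}\Phi''(V)[G^r,G^r]\,dx\\
&+\int_Z\int_{\bR^d}\Psi(V,Y)\,dx\,\mu(dz).
\end{align*}
By \eqref{Phi} and H\"older's inequality, $|\cQ|$ is at most $N$ times the $p$-th
power of the norm of its argument in
\begin{equation}\label{space}
W^1_p\times W^{-1}_p\times L_p(l_2)\times L_p(\cL_{p,2}).
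\end{equation}
It is also continuous on this space. Indeed, $V\mapsto\Phi'(V)$ is continuous from
$W^1_p$ to $W^1_{p'}$, and in the other two terms dominated convergence applies
along subsequences. Define
$$
Q_n(v,f,g,h)=\cQ\big(\bD v,\ \bD(\cA v+f),\ \bD(\cM v+g),\ \bD(I^\eta v+h)\big).
$$
We call $f,g,h$ \emph{elementary} if they are finite sums of products
$\varphi(x)e$, with $\varphi\in C_0^\infty$ and $e$ in $\bR$, $l_2$, $\cL_{p,2}$,
respectively.

\begin{proposition}\label{pQ}
Let Assumptions \ref{aL}--\ref{aeta} hold, let $v\in W^{n+2}_p$, and let $f,g,h$ be
elementary. Put $V=\bD v$, $\varrho=|V|^p_{L_p}+\kappa_n$ and
$\fm^r=(\Phi'(V),\bD(\cM^rv+g^r))$. Then
\begin{equation}\label{Q}
Q_n(v,f,g,h)\leq N\varrho .
\end{equation}
Moreover, $|\bD(T^\eta v+h)|^p_{L_p}-|V|^p_{L_p}=\fp(z)+\fr(z)$, where $\fr\geq0$ and
\begin{equation}\label{mart}
\int_Z\fr\,d\mu\leq N\varrho,\qquad
|\fp|^2_{\cL_2}+|\fm|^2_{l_2}\leq N\varrho\,|V|^p_{L_p}.
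\end{equation}
\end{proposition}

\begin{proof}
Write $Q_n=Q^\eta+Q^\xi+Q^\cL$. Here $Q^\eta$ and $Q^\xi$ are the integrals against
$\mu$ and $\nu$, and $Q^\cL$ contains the other terms. For $\zeta=\eta$ or
$\zeta=\xi$ the chain rule gives
\begin{equation}\label{chain}
\bD T^\zeta v=\Lambda T^\zeta V,\qquad \bD(\zeta^iv_i)=\zeta^iV_i+\lambda V .
\end{equation}
The matrix $\Lambda$ is a polynomial in $D\zeta,\dots,D^n\zeta$ with constant term
$\bI$, and $\lambda$ is its linear part. To see the second identity, replace
$\zeta$ by $\theta\zeta$ in the first and differentiate at $\theta=0$.

\smallskip\noindent\emph{Step 1: the terms with $\eta$.}
Since $|D^k\eta|\leq\bar\eta$ for $k\leq n+1$, Lemma \ref{lS} applies with
$\delta=\bar\eta(z)$. Put $\bh=\bD h$ and $Y=CV+S\bh$. By \eqref{iso},
$$
|\bD(T^\eta v+h)|^p_{L_p}-|V|^p_{L_p}=|V+Y|^p_{L_p}-|V|^p_{L_p}=\fp+\fr,
$$
where $\fp=(\Phi'(V),Y)$ and $\fr=\int\Psi(V,Y)\,dx\geq0$. We have
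$|CV|\leq N\bar\eta|V|$ and $|S\bh|_{L_p(\cL_p)}=|\bh|_{L_p(\cL_p)}$. By
\eqref{mink} and Lemma \ref{lS}(ii),
$$
|S\bh-\bh|^2_{L_p(\cL_2)}\leq N\int_Z\bar\eta^2|\bh|^2_{W^1_p}\,d\mu
\leq N|\bh|^2_{W^1_p(\cL_p)}.
$$
Hence $|Y|^p_{L_p(\cL_{p,2})}\leq N\varrho$. Now \eqref{Phi} and the inequalities of
H\"older and Minkowski give
$$
\int_Z\fr\,d\mu\leq N\varrho,\qquad
|\fp|_{\cL_2}\leq N|V|_{L_p}^{p-1}\varrho^{1/p}
\leq N|V|^{p/2}_{L_p}\varrho^{1/2}.
$$

Since $J^\eta v-I^\eta v=-\eta^iv_i$, the integrand of $Q^\eta$ equals
\begin{multline*}
\fp+\fr-\big(\Phi'(V),\eta^iV_i+\lambda V+\bh\big)\\
=\fr+\big(\Phi'(V),CV-\eta^iV_i-\lambda V\big)+\big(\Phi'(V),S\bh-\bh\big).
\end{multline*}
The middle term on the right is $O(\bar\eta^2\varrho)$ by \eqref{cancel}. For the
last one, let $F=\int_Z|S\bh-\bh|\,d\mu$. If $p=2$, the first estimate of
Lemma \ref{lS}(ii) gives
$$
|F|_{L_2}\leq N\int_Z\bar\eta\,|\bh|_{W^1_2}\,d\mu\leq N|\bh|_{W^1_2(\cL_2)}.
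$$
If $p>2$, the second estimate, the Cauchy--Schwarz inequality in $z$ and
\eqref{mink} give
$$
|F|_{L_p}\leq N|\bh|_{W^1_p(\cL_2)}+N\int_Z\bar\eta^2|\bh|_{W^2_p}\,d\mu
\leq N|\bh|_{W^2_p(\cL_{p,2})}.
$$
In both cases $|F|^p_{L_p}\leq N\varrho$, and so $Q^\eta\leq N\varrho$.

\smallskip\noindent\emph{Step 2: the term with $\xi$.}
Split $\lambda=\lambda'+\lambda''$, where $\lambda'$ contains the first derivatives
of $\xi$ and $\lambda''$ the higher ones. Then $\lambda''$ acts only on the
components $v_\gamma$ with $|\gamma|<n$. By \eqref{chain},
$$
\bD J^\xi v=\big[(\bI+\lambda')T^\xi V-V-\xi^iV_i-\lambda'V\big]
+\lambda''I^\xi V+(\Lambda-\bI-\lambda)T^\xi V .
$$
By Lemma \ref{lIJ}, the last two terms have $L_p$-norm $O(\bar\xi^2|V|_{L_p})$. For
the bracket we apply Lemma \ref{lS}(i) to $\lambda'$ and $\bI+\lambda'$, which needs
only two derivatives of $\xi$. Convexity of $\Phi$, \eqref{iso} and \eqref{Phi} give
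\begin{align*}
\big(\Phi'(V),(\bI+\lambda')T^\xi V-V\big)
&\leq|V+CV|^p_{L_p}-|V|^p_{L_p}\\
&\leq(\Phi'(V),CV)+N\bar\xi^2|V|^p_{L_p}.
\end{align*}
With \eqref{cancel} we obtain $(\Phi'(V),\bD J^\xi v)\leq N\bar\xi^2|V|^p_{L_p}$.
Thus $Q^\xi\leq N\varrho$.

\smallskip\noindent\emph{Step 3: the local terms.}
Write $\bD(\cM^rv+g^r)=\sigma^{ir}V_i+G^r$, and put
$\Xi=|V|+|\bD f|+|\bD g|_{l_2}+|D\bD g|_{l_2}$, so that
$|\Xi|^p_{L_p}\leq N\varrho$. Let $\gamma(l)$ be $\gamma$ with its $l$-th entry
deleted. By Leibniz's rule, $|G|_{l_2}=O(\Xi)$ and, for the component $G_\gamma$ of
$G$,
\begin{align*}
D_i(\sigma^{ir}G^r_\gamma)&=\sigma^{ir}\beta^rv_{\gamma i}
+\sum_l\sigma^{ir}\sigma^{jr}_{\gamma_l}v_{\gamma(l)ij}+O(\Xi),\\
D_\gamma(\cL v+f)&=a^{ij}v_{\gamma ij}+b^iv_{\gamma i}
+\sum_la^{ij}_{\gamma_l}v_{\gamma(l)ij}+O(\Xi).
\end{align*}
Note that $\Phi(V)\in W^2_1$ and $\Phi'(V)\in W^1_{p'}$, with
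$$
\Phi'(V)V_{ij}=D_{ij}\Phi(V)-\Phi''(V)[V_i,V_j],\qquad
\Phi''(V)[V_i,\cdot\,]=D_i\Phi'(V).
$$
We expand the quadratic term of $Q^\cL$ and integrate the cross term
$\sigma^{ir}\Phi''(V)[V_i,G^r]$ by parts. This yields
\begin{align*}
Q^\cL={}&\int_{\bR^d}\big\{a^{ij}D_{ij}\Phi(V)
+(b^i-\sigma^{ir}\beta^r)D_i\Phi(V)\big\}\,dx\\
&+\frac12\int_{\bR^d}\big\{\Phi'(V)\Gamma-\alpha^{ij}\Phi''(V)[V_i,V_j]\big\}\,dx
+O(\varrho),
\end{align*}
where $\Gamma$ has components $\sum_l\alpha^{ij}_{\gamma_l}v_{\gamma(l)ij}$. The
first integral is $O(\varrho)$, by integration by parts. If $n=0$, then $\Gamma=0$.
If $n\geq1$, then $D^2\alpha=O(1)$, and Lemma \ref{lO} with $A=D^2v_{\gamma(l)}$
gives $|\Gamma|^2\leq N\alpha^{ij}V_i\cdot V_j$. In either case, by Young's
inequality, \eqref{Phi} and $\alpha\geq0$,
$$
\Phi'(V)\Gamma\leq p|V|^{p-2}\alpha^{ij}V_i\cdot V_j+N|V|^p
\leq\alpha^{ij}\Phi''(V)[V_i,V_j]+N|V|^p .
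$$
Hence $Q^\cL\leq N\varrho$. Finally,
$\fm^r=(\Phi'(V),G^r)-(D_i\sigma^{ir},\Phi(V))$, so
$|\fm|_{l_2}\leq N|V|^{p-1}_{L_p}\varrho^{1/p}\leq N|V|_{L_p}^{p/2}\varrho^{1/2}$.
\end{proof}

\section{Proof of the main result}

\subsection{Uniqueness}
By linearity it is enough to prove the following local statement.

\begin{proposition}\label{puniq}
Let Assumptions \ref{aL}--\ref{adata} hold with $m=0$, and let $\rho\leq T$ be a
stopping time. If $v$ is a generalised solution with $\psi=0$, and $f,g,h$ vanish on
$(0,\rho]$, then almost surely $v=0$ on $[0,\rho]$.
\end{proposition}

\begin{proof}
By further stopping we may assume that $\int_0^\rho|v_s|^p_{W^1_p}\,ds$ is bounded.
Test the equation with the mollifying kernel centred at $x$, and apply It\^o's
formula to the real process $|v_t^{(\eps)}(x)|^p$. We localise, take expectations,
use Fatou's lemma and integrate in $x$. This gives
$$
E|v^{(\eps)}_{t\wedge\rho}|^p_{L_p}\leq E\int_0^{t\wedge\rho}
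\cQ\big(v_s^{(\eps)},(\cA v_s)^{(\eps)},(\cM v_s)^{(\eps)},
(I^\eta v_s)^{(\eps)}\big)\,ds .
$$
Fubini's theorem applies because the drift has $L_1(\bR^d)$-norm at most
$N_\eps|v_s|^p_{W^1_p}$.

On the space \eqref{space}, mollifications are uniformly bounded and converge
strongly to the identity. By \eqref{bounded}, the integrand is therefore
$O(|v_s|^p_{W^1_p})$, and it tends to $Q_0(v_s,0,0,0)$ as $\eps\to0$. The form
$Q_0(\cdot,0,0,0)$ is continuous on $W^1_p$, so \eqref{Q} extends to $W^1_p$. Thus
$$
E|v_{t\wedge\rho}|^p_{L_p}\leq NE\int_0^{t\wedge\rho}|v_s|^p_{L_p}\,ds<\infty,
$$
and Gronwall's lemma finishes the proof.
\end{proof}

\subsection{A priori estimates}
Let $X^s$ be the Banach space of data $(\psi,f,g,h)$, measurable as in
Assumption \ref{adata}, with finite norm
$$
\|(\psi,f,g,h)\|_s=\big(E|\psi|^p_{H^s_p}+E\cK^p_{p,s}(T)\big)^{1/p}.
$$
Call the data \emph{simple} if $\psi$ takes finitely many values, all in
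$C_0^\infty$, and $(f,g,h)$ takes finitely many values, all elementary. Simple data
are dense in every $X^s$.

\begin{proposition}\label{papr}
Let Assumptions \ref{aL}--\ref{aeta} hold, let $0\leq n\leq\lceil m\rceil$ be an
integer, and let the data be simple. Suppose that $u$ is adapted and cadlag in
$\cH=W^k_2$, where $k\geq n+2+d$, and solves \eqref{eq} with all integrals taken in
$\cH$. Then
\begin{equation}\label{apr}
E\sup_{t\leq T}|u_t|^p_{W^n_p}\leq N\|(\psi,f,g,h)\|_n^p .
\end{equation}
\end{proposition}

\begin{proof}
By Sobolev's theorem, $\cH\subset W^{n+2}_p$. The function
$v\mapsto|\bD v|^p_{L_p}$ is twice differentiable on $\cH$, with derivatives
uniformly continuous on bounded sets. So It\^o's formula in Hilbert spaces
\cite[\S27]{Me} applies to $y_t=|\bD u_t|^p_{L_p}$. In the notation of
Proposition \ref{pQ}, with $v=u_{t-}$, it reads
$$
dy=Q_n\,dt+\fm^r\,dw^r+\int_Z(\fp+\fr)\,\tilde\pi(dz,dt).
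$$
Let $M$ be the local martingale with $M_0=0$ and
$dM=\fm^rdw^r+\int_Z\fp\,\tilde\pi(dz,dt)$. By \eqref{Q}, \eqref{mart} and
$\fr\geq0$,
$$
y_t\leq y_0+N\int_0^t\varrho_s\,ds+M_t+\int_0^t\!\!\int_Z\fr\,\pi(dz,ds),\qquad
d\langle M\rangle_t\leq Ny_t\varrho_t\,dt,
$$
where $\varrho=y+\kappa_n$. Let $\rho=\inf\{t:y_t\geq l\}$ and
$y^*_t=\sup_{s\leq t\wedge\rho}y_s$. We use the inequality
$E\sup|M|\leq3E\langle M\rangle^{1/2}$ (see \cite{Le}) and the first bound in
\eqref{mart} to get
$$
Ey^*_t\leq Ey_0+NE\int_0^{t\wedge\rho}\varrho_s\,ds
+NE\Big(\int_0^{t\wedge\rho}y_s\varrho_s\,ds\Big)^{1/2}.
$$
The right-hand side is finite, since $y<l$ before $\rho$. Its last term is at most
$\frac12Ey^*_t+NE\int_0^{t\wedge\rho}\varrho_s\,ds$. Gronwall's lemma gives
$Ey_T^*\leq N\|(\psi,f,g,h)\|^p_n$, and we let $l\to\infty$.
\end{proof}

\subsection{Existence}
Let $m\geq1$ and $\ell=\lceil m\rceil$. In Steps 1--3 the data are simple.

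\smallskip\noindent\emph{Step 1: regularised equations.}
Mollify all coefficients in $x$ and add $\eps\Delta$ to $\cA$. Denote the resulting
operators by $\cA^\eps$, $\cM^\eps$, $I^{\eta^{(\eps)}}$. By Jensen's inequality,
$$
2a^{(\eps)}-\sigma^{(\eps)}\sigma^{(\eps)*}\geq\alpha^{(\eps)}\geq0 .
$$
Also $|\eta^{(\eps)}-\eta|+|D\eta^{(\eps)}-D\eta|=O(\eps\bar\eta)$, and likewise for
$\xi$. Hence, for small $\eps$, the new coefficients satisfy Assumptions
\ref{aL}--\ref{aeta} with $2K$ in place of $K$. So do the convex combinations of
$\eta,\eta^{(\eps)}$ and of $\xi,\xi^{(\eps)}$. Since $a,Da,b,c,\sigma,\beta$ are
Lipschitz, Lemma \ref{lIJ}(ii) shows that
\begin{equation}\label{error}
\begin{split}
|(\cA^\eps-\cA)v|_{W^{-1}_2}&+|(\cM^\eps-\cM)v|_{L_2(l_2)}\\
&+|(I^{\eta^{(\eps)}}-I^\eta)v|_{L_2(\cL_2)}\leq N\eps|v|_{W^1_2}.
\end{split}
\end{equation}

For fixed $\eps$, the mollified coefficients satisfy Assumptions
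\ref{aL}--\ref{aeta} for every $m$, with $K,\bar\xi,\bar\eta$ multiplied by
constants. Take $k=\ell+3+d$ and the triple
$W^{k+1}_2\subset W^k_2\subset W^{k-1}_2$, where $W^k_2$ has the norm
$|\bD v|_{L_2}$ with $n=k$. The operators are bounded in this triple by
Lemma \ref{lIJ}(i). For $p=2$, the form $Q_k(v,0,0,0)$ is the left-hand side of the
coercivity condition in Theorem \ref{tvar}. The term $\eps\Delta$ contributes
$-2\eps|D\bD v|^2_{L_2}$ to it. By \eqref{Q} and density, the rest is at most
$N_\eps|\bD v|^2_{L_2}$. So the regularised equation has a solution $u^\eps$ which
is cadlag in $W^k_2$ and satisfies the equation in $W^{k-1}_2$.

By Proposition \ref{papr}, $u^\eps$ obeys \eqref{apr} for $n\leq\ell$, with $N$
independent of $\eps$. The same holds with $2$ in place of $p$. In particular, the
family $u^\eps$ is bounded in the Hilbert space
$\mathbb W=L_2(\Omega\times[0,T],\cP;W^1_2)$.

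\smallskip\noindent\emph{Step 2: passage to the limit.}
Let $\mathbb D$ be the Banach space of adapted cadlag $W^{-1}_2$-valued processes
with norm $(E\sup_t|v_t|^2_{W^{-1}_2})^{1/2}$. For $v\in\mathbb W$ put
\begin{align*}
(\cG v)_t={}&\psi+\int_0^t(\cA v+f)\,ds+\int_0^t(\cM^rv+g^r)\,dw^r_s\\
&+\int_0^t\!\!\int_Z(I^\eta v+h)\,\tilde\pi(dz,ds).
\end{align*}
By \eqref{bounded} and Doob's inequality, $\cG:\mathbb W\to\mathbb D$ is continuous
and affine. By \eqref{error}, $u^\eps-\cG u^\eps\to0$ in $\mathbb D$.

Choose $\eps_i\to0$ such that $u^{\eps_i}$ converges weakly in $\mathbb W$ to some
$v$. By Mazur's lemma, there are convex combinations $v^i$ of
$\{u^{\eps_j}:j\geq i\}$ which converge to $v$ strongly. Then $v^i-\cG v^i\to0$ in
$\mathbb D$, so $v^i\to u:=\cG v$ in $\mathbb D$. It follows that $u=v$ almost
everywhere and $u=\cG u$.

Along a subsequence, $v^i\to u$ in $W^{-1}_2$ uniformly in $t$, almost surely. The
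$v^i$ satisfy \eqref{apr} by convexity, and the $W^n_p$-norm is lower
semicontinuous under convergence of distributions. By Fatou's lemma, $u$ satisfies
\eqref{apr} for $n\leq\ell$. Finally, each mollification $u^{(\delta)}$ is adapted
and cadlag in $L_p$, and
$$
\sup_t|u_t-u_t^{(\delta)}|_{L_p}\leq N\delta\sup_t|u_t|_{W^1_p}.
$$
So $u$ is adapted and cadlag in $L_p$, and it is a generalised solution. By
uniqueness it depends linearly on the data.

\smallskip\noindent\emph{Step 3: fractional norms.}
Let $\vartheta:\Omega\to[0,T]$ be any random variable with finitely many values. By
\eqref{apr}, the linear map $(\psi,f,g,h)\mapsto u_\vartheta$ extends to an operator
$X^n\to L_p(\Omega;H^n_p)$ of norm at most $N$, for $n=0$ and $n=\ell$. By
Theorem \ref{tint}, $[X^0,X^\ell]_{s/\ell}=X^s$, and interpolation gives
$$
E|u_\vartheta|^p_{H^s_p}\leq N\|(\psi,f,g,h)\|^p_s,\qquad s\in[0,\ell],
$$
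with $N$ independent of $\vartheta$. Now fix the data, $s$, and a finite set
$F\subset[0,T]$. Let $\vartheta$ be the first point of $F$ at which $|u_t|_{H^s_p}$
attains its maximum over $F$. Then let $F$ increase to a dense set containing $T$.
By right-continuity in $L_p$ and lower semicontinuity of the norm, we obtain
\eqref{est} with $q=p$.

\smallskip\noindent\emph{Step 4: general data.}
Approximate data in $X^m$ by simple data. By Step 3, the corresponding solutions
form a Cauchy sequence in the norm $(E\sup_t|u_t|^p_{H^m_p})^{1/p}$. Since $m\geq1$,
\eqref{bounded} lets us pass to the limit in the equation. The limit is a
generalised solution satisfying \eqref{est} with $q=p$.

Now let the data satisfy only Assumption \ref{adata}. For $s\in[0,m]$ and $R>0$ put
$$
\Theta_s(t)=\big(|\psi|^p_{H^s_p}+\cK^p_{p,s}(t)\big)^{1/p},\qquad
\rho=\inf\{t:\Theta_s(t)\geq R\}\wedge T .
$$
Truncate the data by multiplying $\psi$ by $\mathbf 1_{\Theta_s(0)<R}$ and
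$(f,g,h)$ by $\mathbf 1_{t\leq\rho}$. The $p$-th power of the $X^s$-norm of the
truncated data is at most $E(\Theta_s(T)\wedge R)^p$.

Take first $s=m$ and $R=1,2,\dots$, and let $u^R$ be the solutions for the truncated
data. By Proposition \ref{puniq}, all $u^{R'}$ with $R'\geq R$ agree up to time
$\rho$ on the event $\{\Theta_m(0)<R\}\in\cF_0$. Since $\Theta_m(T)<\infty$, they
patch together to a generalised solution $u$ with
$\sup_t|u_t|_{H^m_p}<\infty$ almost surely. Truncation does not increase any of the
norms $\|\cdot\|_s$, so Fatou's lemma gives \eqref{est} with $q=p$.

Next let $q<p$, fix $s\leq m$, and write $\Theta=\Theta_s(T)$. On $\{\Theta<R\}$ the
process $u$ agrees with the solution for the data truncated by means of $\Theta_s$.
By Chebyshev's inequality and the case $q=p$,
$$
P\Big(\sup_{t\leq T}|u_t|_{H^s_p}>R\Big)\leq P(\Theta\geq R)
+NR^{-p}E(\Theta\wedge R)^p .
$$
Integration against $qR^{q-1}dR$ gives
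$E\sup_t|u_t|^q_{H^s_p}\leq\big(1+\frac{Np}{p-q}\big)E\Theta^q$, which implies
\eqref{est}.

Almost every path of $u$ is cadlag in $L_p$ and bounded in the reflexive space
$H^m_p$. Hence it is weakly cadlag in $H^m_p$. The interpolation inequality
$|v|_{H^s_p}\leq N|v|_{L_p}^{1-s/m}|v|^{s/m}_{H^m_p}$ shows that it is strongly
cadlag in $H^s_p$ for $s<m$. Theorem \ref{main} is proved. \qed

\section{The additional derivative is necessary}

In the following example the coefficient $\eta$ oscillates and is carried along by
the noise. In the moving frame, the jumps and their compensator then push in the
same direction instead of cancelling.

\begin{proof}[Proof of Theorem \ref{example}]
Let $Z=\{1,2,\dots\}$, and for $k\in Z$ put
$$
\delta_k=2^{-k^2},\qquad \mu_k=\mu(\{k\})=2^{-k}\delta_k^{-2},\qquad
U_k=(2^{-k},2^{1-k}].
$$
Let $\chi\neq0$ be a sine wave of period $2$ with $|\chi^{(l)}|\leq1$ for
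$0\leq l\leq n$. Set $\zeta_k(x)=\delta_k^{n+1}\chi(x/\delta_k)$, so that
$\zeta_k(x-\delta_k)=-\zeta_k(x)$. Define
$$
Y_t=\int_0^t\!\!\int_Z\delta_k\mathbf 1_{U_k}(r)\,\tilde\pi(dk,dr),\qquad
\eta_{t,k}(x)=\mathbf 1_{U_k}(t)\big(\delta_k+\zeta_k(x+Y_{t-})\big).
$$
Then $\eta$ is predictable, $|D\eta|\leq1/8$, and $|D^l\eta|\leq\bar\eta(k):=2\delta_k$
for $0\leq l\leq n$. Also $\int\bar\eta^2\,d\mu=4$. So the required conditions hold
with $K=2$.

By Theorem \ref{main} with $m=2$, the solution $u$ exists and is cadlag in $W^1_p$.
So is $v_t(x)=u_t(x-Y_t)$, and $v_0=\psi$. Let $\Pi^k_t=\pi(\{k\}\times(0,t])$. On
$U_k$ there are finitely many jumps, and
$$
du_t=-\mu_k\eta\,u_t'\,dt+I^\eta u_{t-}\,d\Pi^k_t,\qquad
dY_t=\delta_k(d\Pi^k_t-\mu_k\,dt).
$$
Between jumps the chain rule gives $\partial_tv_t=-\mu_k\zeta_kv_t'$. At a jump,
$$
v_t(x)=v_{t-}\big(x+\zeta_k(x-\delta_k)\big)=v_{t-}\big(x-\zeta_k(x)\big).
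$$
Testing with $\varphi_k=\psi'\chi(\cdot/\delta_k)$ and using \eqref{taylor}, we find
that on $U_k$
\begin{equation}\label{drift}
d(v_t,\varphi_k)=-\delta_k^{n+1}\big(A_t\,\mu_k\,dt+B_t\,d\Pi^k_t\big),
\end{equation}
where
$$
A_t=\big(v_t',\psi'\chi^2(\cdot/\delta_k)\big),\qquad
B_t=\int_0^1\big(T^{-\theta\zeta_k}v'_{t-},\psi'\chi^2(\cdot/\delta_k)\big)\,d\theta .
$$
Since $v$ is right-continuous at $0$ in $W^1_p$, both $v_t'$ and
$T^{-\theta\zeta_k}v_{t-}'$ tend to $\psi'$ in $L_p$ as $k\to\infty$, uniformly in
$t\in U_k$ and $\theta$. Hence $A_t$ and $B_t$ tend, uniformly in $t\in U_k$, to
$$
2c_0:=|\psi'|^2_{L_2}\int_0^1\chi^2\,dx>0 .
$$
Almost surely, for all large $k$, \eqref{drift} therefore gives
$$
\big|(v_{2^{1-k}}-v_{2^{-k}},\varphi_k)\big|\geq c_0\,\delta_k^{n+1}\mu_k2^{-k}
=c_0\,4^{-k}\delta_k^{n-1}.
$$

On the other hand, $|(\phi,\varphi_k)|\leq N_s\delta_k^s|\phi|_{H^s_p}$ for all
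$\phi\in H^s_p$ and $s\geq0$, with $N_s$ independent of $k$. For integer $s$ this
follows by integrating by parts $s$ times, and for other $s$ by interpolation. As
translations preserve the $H^s_p$-norm,
$$
2N_s\sup_{t\leq1}|u_t|_{H^s_p}\geq c_0\,4^{-k}\delta_k^{\,n-1-s}
\quad\text{for all large }k.
$$
For $s>n-1$ the right-hand side tends to infinity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Da} K. Dareiotis, A note on degenerate stochastic integro-differential
equations, arXiv:1406.5649.

\bibitem{DGW} M. De Le\'on-Contreras, I. Gy\"ongy and S. Wu, On solvability of
integro-differential equations, arXiv:1809.06840.

\bibitem{GGK} M. Gerencs\'er, I. Gy\"ongy and N. V. Krylov, On the solvability of
degenerate stochastic partial differential equations in Sobolev spaces,
arXiv:1404.4401.

\bibitem{Go} W. B. Gordon, On the diffeomorphisms of Euclidean space,
Amer. Math. Monthly 79 (1972), 755--759.

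\bibitem{Gy} I. Gy\"ongy, On stochastic equations with respect to semimartingales
III, Stochastics 7 (1982), 231--254.

\bibitem{GK} I. Gy\"ongy and N. V. Krylov, On the rate of convergence of
splitting-up approximations for SPDEs, in: Stochastic Inequalities and
Applications, Progr. Probab. 56, Birkh\"auser, 2003, 301--321.

\bibitem{GW} I. Gy\"ongy and S. Wu, On $L_p$-solvability of stochastic
integro-differential equations, arXiv:1907.04876, July 2019.

\bibitem{GW2} I. Gy\"ongy and S. Wu, It\^o's formula for jump processes in
$L_p$-spaces, Stochastic Process. Appl. 131 (2021), 523--552.

\bibitem{HNVW} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, Analysis in
Banach Spaces, Vol. I, Springer, 2016.

\bibitem{Kr} N. V. Krylov, It\^o's formula for the $L_p$-norm of stochastic
$W^1_p$-valued processes, Probab. Theory Related Fields 147 (2010), 583--605.

\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Characteristics of degenerating
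second-order parabolic It\^o equations, J. Soviet Math. 32 (1986), 336--348.

\bibitem{LM} J.-M. Leahy and R. Mikulevi\v cius, On degenerate linear stochastic
evolution equations driven by jump processes, arXiv:1406.4541.

\bibitem{Le} E. Lenglart, Relation de domination entre deux processus,
Ann. Inst. H. Poincar\'e Sect. B 13 (1977), 171--179.

\bibitem{Me} M. M\'etivier, Semimartingales: A Course on Stochastic Processes,
de Gruyter, 1982.

\bibitem{OR} O. A. Oleinik and E. V. Radkevich, Second Order Equations with
Nonnegative Characteristic Form, Plenum Press, 1973.

\end{thebibliography}

\end{document}
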